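\documentclass[12pt]{amsart}
\usepackage[centering,text={15.5cm,23cm}]{geometry}
\usepackage{amssymb,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremx}{Theorem}
\newtheorem*{corollaryx}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definitionx}{Definition}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hz}{\hat z}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\const}{\mathsf{Const}}

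\title{Quantum Periods and Theta Functions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gr\"afnitz, Ruddat, Zaslow and Zhou that
the $q$-refined theta function of a log Calabi-Yau surface $(\bP,E)$ is the open
mirror map built from the quantum A-period. Wall crossing conjugates the mirror
potential into a series $\theta$ in one variable. The theorem is then the
constant term of the logarithm of an elementary factorization of
$\theta(u)-\theta(y)$. The proof needs no Lagrange inversion, no Bell polynomials
and no multiplication rule for theta functions.
\end{abstract}

\maketitle

{\tiny
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

In \cite{GRZ}, Gr\"afnitz, Ruddat and Zaslow identified the proper
Landau-Ginzburg potential of a toric del Pezzo surface $\bP$, relative to a
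smooth anticanonical curve $E$, with the open mirror map of $K_\bP$. Together
with Zhou, they then refined both sides by a parameter $q=e^{i\hbar}$
\cite{GRZZ}. The period of the mirror curve becomes a quantum period, and the
potential becomes a generating series of two-point logarithmic invariants of all
genera. Their main theorem says that the identity survives the refinement.

\begin{example}
Put $[n]=(q^{n/2}-q^{-n/2})/(q^{1/2}-q^{-1/2})$. For $\bP^2$ one expands powers
of $f=X+Y+q^{1/2}zX^{-1}Y^{-1}$, with $YX=qXY$, to find the quantum period and
the open mirror map
\[ a=-[2]z-\big([5]+\tfrac52[2]^2\big)z^2-\cdots,\qquad M=1-[2]Q+[5]Q^2-\cdots. \]
A count of broken lines gives $y+[2]zy^{-2}+[5]z^2y^{-5}+\cdots$. This is $yM$ at
$Q=-z/y^3$.
\end{example}

The purpose of this paper is to derive that theorem from a single factorization.
We work in the full setting of \cite{GRZZ}, \S2.1: all eight del Pezzo surfaces
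with very ample anticanonical bundle, all sixteen reflexive polygons, all closed
moduli, and exact dependence on $q$.

\subsection{The refined mirror map and the theta function}

\begin{definitionx}[Definitions \ref{def:a} and \ref{def:M}]
Let $1-f$ define the quantum mirror curve of $\bP$. Its \emph{quantum A-period} is
$a(z,q)=-\sum_{n>0}\frac1n\const(f^n)$. The \emph{$q$-refined open mirror map}
$M(Q,q)$ is $e^{-a(-z,q)}$, written in the variables
$Q^\beta=z^\beta e^{-(\beta\cdot E)a(-z,q)}$.
\end{definitionx}

Let $\vartheta_1(y,z,q)_\infty$ be the sum over $q$-refined broken lines ending
near infinity, see Section~\ref{S:theta}. The next two statements are
\cite{GRZZ}, Theorem 4.2 and Corollary 4.3.

\begin{theoremx}[Theorem \ref{thm:main}]
If we set $Q^\beta=z^\beta(-1/y)^{\beta\cdot E}$, then
\[ \vartheta_1(y,z,q)_\infty=yM(Q,q). \]
\end{theoremx}

\begin{corollaryx}[Corollary \ref{cor:main}]
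With $q=e^{i\hbar}$,
\[ M(Q,q)=1+\sum_{\beta\cdot E\geq2}\sum_{g\geq0}
\frac{(-1)^{\beta\cdot E}}{\beta\cdot E-1}
R_{g,(1,\beta\cdot E-1)}(\bP(\log E),\beta)\hbar^{2g}Q^\beta. \]
\end{corollaryx}

Here is the argument. Write $\theta(y)=\vartheta_1(y,z,q)_\infty$. Wall crossing
conjugates $f$ into $\theta$ and the constant term is a trace, so $a$ can be
computed from $\theta$. Now
\[ \theta(u)-\theta(y)=(u-y)\cdot(1+\text{negative powers of }y). \]
Divide by $\theta(u)$, take the logarithm and keep the constant term in $y$. The
result is $a(z/\theta(u))=\log(u/\theta(u))$, and inserting this into the
definition of $M$ gives the theorem.

The proof quotes two general facts about broken lines, (T1) and (T2) in
Section~\ref{S:theta}. Neither involves periods, and both underlie \cite{GRZZ} as
well. The corollary also uses the tropical correspondence of \cite{Gra2,GRZ}. We
use no result of \cite{GRZZ}, and we do not revisit its theorems on wavefunctions,
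descendants and open invariants.

\subsection{Earlier work}

The plan of comparing the central chamber with a chamber at infinity is that of
\cite{GRZZ}. There, constant terms are compared through the structure constants of
theta multiplication. Then $\theta$ is inverted by Lagrange's formula, and the
inverse is rewritten as an exponential using a convolution identity for partial
Bell polynomials from \cite{BGW}. Finally the inverse is evaluated at $-1$ and
$\theta$ is recovered by a uniqueness argument (\cite{GRZZ}, Section 4 and
Appendix B). Lagrange inversion and Bell polynomials are also the tools of
\cite{BGL}, \S10, and \cite{You}, \S7. In our proof the few lines of
Lemma~\ref{lem:jensen} replace all of this combinatorics, and $\theta$ is never
inverted.

We claim no novelty for that lemma as an identity. It is a formal version of
Jensen's formula. Splitting a Laurent series into positive, constant and negative
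factors is the Wiener-Hopf method, which Gessel applied to Lagrange inversion
\cite{Ges}, and the quotient $(\theta(u)-\theta(y))/(u-y)$ is familiar from the
definition of Grunsky coefficients \cite{Dur}. For three-term quantum curves,
Huang \cite{Hua}, \S\S3.2--3.3, uses a factorization of this kind to prove a
different statement, the equality of the wavefunction and constant-term periods.
He also checks that the trace is invariant under one quantum change of variables.

Proposition~\ref{prop:central} is \cite{GRZZ}, Lemma 3.6, and goes back to
\cite{CPS} for $q=1$ without closed moduli. We include a proof. It lists the same
broken lines as \cite{GRZZ} and excludes all others by convexity. That no ray
enters the central cell is also shown in \cite{Gra1}, Lemma 5.14.

\subsection{Notation}

Throughout, $\bP$ is a smooth surface with very ample anticanonical bundle and $E$
is a smooth anticanonical curve. Let $K=\CC(q^{1/2})[H_2(\bP,\ZZ)]$, graded by
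$\deg z^\beta=\beta\cdot E$, and let $\widehat K=\prod_{d\geq0}K_d$. This ring
contains $\CC[q^{\pm1/2}]\llbracket\NE(\bP)\rrbracket$. For
$F=\sum_dF_d\in\widehat K$ we write
\[ F(sz)=\sum_{d\geq0}s^dF_d \]
for the result of the substitution $z^\beta\mapsto s^{\beta\cdot E}z^\beta$. It is
a continuous ring homomorphism, with values in $\widehat K$ if $s\in\widehat K$
and in $K\llbracket u^{-1}\rrbracket$ if $s\in u^{-1}K\llbracket u^{-1}\rrbracket$.
We often drop $q$ from the arguments. The coefficient of $y^j$ in a series $F$ is
$[y^j]F$.

The number $R_{g,(p,p')}(\bP(\log E),\beta)$ is the genus-$g$ logarithmic
Gromov-Witten invariant of class $\beta$ with insertion $(-1)^g\lambda_g$, contact
order $p$ at a fixed point of $E$ and contact order $p'$ at a free point.

\section{Quantum mirror curves and mirror maps}

In this section, we recall the definitions on the period side, following
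\cite{GRZZ}, Section 2.

\subsection{The potential}

Let $\Delta^\star$ be a reflexive polygon and let $m_k=(a_k,b_k)$, for
$k\in\ZZ/(r+2)$, be its boundary lattice points in cyclic order, with
$m_{r+1}=(1,0)$ and $m_{r+2}=(0,1)$. They generate the fan of a smooth toric
surface, and we assume that $\bP$ degenerates to it. Then $H_2(\bP,\ZZ)$ is the
group of integral relations $\sum d_km_k=0$, and such a relation has degree
$\sum d_k$. Let $\beta_k$ be the relation $m_k-a_km_{r+1}-b_km_{r+2}=0$, of degree
$1-a_k-b_k$.

The \emph{quantum torus} has the $K$-basis $\hz^m$, $m\in\ZZ^2$, with
$\hz^m\hz^{m'}=q^{-\frac12\det(m|m')}\hz^{m+m'}$. Thus $X=\hz^{(1,0)}$ and
$Y=\hz^{(0,1)}$ satisfy $YX=qXY$. We write $\const$ for the coefficient of $\hz^0$
and put
\[ v_k=z^{\beta_k}\hz^{m_k},\qquad c_k=z^{\beta_k-\beta_{k-1}},\qquad
\xi_k=c_k\hz^{m_k-m_{k-1}}. \]

\begin{definition}
\label{def:f}
Suppose that $m_k$ lies on the edge of $\Delta^\star$ from $m_{k-\mu}$ to
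$m_{k+\nu}$. For subsets $I\subset\{k-\mu+1,\dots,k\}$ and
$J\subset\{k+1,\dots,k+\nu\}$, put
$c_{I,J}=\prod_{i\in I}c_i^{-1}\prod_{j\in J}c_j$. The \emph{potential} is
\[ f=\sum_k\Big(\sum_{|I|=|J|}c_{I,J}\Big)v_k. \]
\end{definition}

At a vertex the inner sum is $1$ for either choice of edge, so for a smooth toric
Fano surface $f=\sum_kv_k$ is the Hori-Vafa potential. Definition~\ref{def:f} is
\cite{GRZZ}, Definition 2.1: the class $\tilde\beta_k$ used there has
$z^{\tilde\beta_k}=c_{k+1}/c_k$, and the sums of these classes telescope.

\subsection{The quantum A-period and the open mirror map}

Give $z^\beta\hz^{(a,b)}$ the \emph{weight} $\beta\cdot E+a+b$. Each $v_k$ has
weight one and each $\xi_k$ has weight zero. The $c_i$ along one edge have equal
degree, so $f$ has weight one. Hence $\const(f^n)\in K_n$.

\begin{definition}
\label{def:a}
The \emph{quantum A-period} is $a(z)=-\sum_{n>0}\frac1n\const(f^n)\in\widehat K$.
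\end{definition}

Since the $n$-th term has degree $n$, we have
\begin{equation}
\label{eq:as}
a(sz)=-\sum_{n>0}\frac{s^n}{n}\const(f^n).
\end{equation}
The closed mirror map is the substitution $Q=e^{-a(-z)}z$. It changes each
homogeneous element of $\widehat K$ only by terms of higher degree, so it is
bijective.

\begin{definition}
\label{def:M}
The \emph{$q$-refined open mirror map} is the unique $M\in\widehat K$ with
\begin{equation}
\label{eq:M}
M\big(e^{-a(-z)}z\big)=e^{-a(-z)}.
\end{equation}
\end{definition}

\section{Quantum periods from broken lines}

In this section, we show that the quantum period can be computed from the theta
function at infinity. The first two subsections recall the constructions of
\cite{CPS,Gra1,GRZ} in the coordinates that we need.

\subsection{The scattering diagram}

The affine manifold $B$ is obtained from $\Delta^\star$ by attaching the
half-strips $\sigma_k=[m_{k-1},m_k]\times[0,\infty)$ and gluing neighbours along
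their sides. The midpoint $s_k$ of $[m_{k-1},m_k]$ is a singular point. The
\emph{height} $h$ is zero on $\Delta^\star$ and is the second coordinate on each
strip.

The \emph{chart at $m_k$} is the identity on $\Delta^\star$ and sends
$(P,h)\in\sigma_k\cup\sigma_{k+1}$ to $P+hm_k$. It is used to pass between these
two strips, and to cross $\partial\Delta^\star$ between $s_k$ and $s_{k+1}$. In
this chart the asymptotic monomial is $y=v_k$. On $\sigma_k$, the change from the
chart at $m_{k-1}$ to the chart at $m_k$ fixes $K$ and $\xi_k$ and sends $v_{k-1}$
to $v_k$. (The factor $z^{\beta_k}$ in $v_k$ does the bookkeeping of the piecewise
linear function $\varphi_k$ of \cite{GRZZ}, \S3.1.)

In the chart at $m_k$ we have $h=\max(0,n_k-1,n_{k+1}-1)$, where $n_k$ is the
integral linear form equal to $1$ on $[m_{k-1},m_k]$. So \emph{$h$ is convex with
integral slopes}. A monomial $z^\beta\hz^m$ travels with velocity $-m$, and we
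call the rate of change of $h$ along its way its \emph{speed}. On a strip, the
speed is minus the exponent of $y$.

A \emph{ray} with primitive velocity $-e$ carries an element
$g=\exp(\sum_{n>0}g_n\hz^{ne})$ with $g_n\in K$. A path with velocity $v$ crosses
it by $F\mapsto g^\epsilon Fg^{-\epsilon}$, where $\epsilon$ is the sign of
$\det(e|v)$. Two \emph{initial rays} leave each $s_k$ along
$\partial\Delta^\star$. The one heading to $m_{k-1}$ carries $\EE(\xi_k)$ and the
other carries $\EE(\xi_k^{-1})$, where
\[ \EE(\xi)=\exp\sum_{n>0}\frac{(-1)^{n-1}\xi^n}{n(q^{n/2}-q^{-n/2})},\qquad
\EE(q^{1/2}\xi)=(1+\xi)\,\EE(q^{-1/2}\xi). \]
By the second formula, if $\det(m|e)=\pm1$, then crossing a ray with
$g=\EE(c\hz^e)$ in the direction $-m$ acts by
\begin{equation}
\label{eq:cross}
\hz^m\longmapsto\hz^m+c\,\hz^{m+e}.
\end{equation}
Where non-parallel rays meet, the scattering algorithm adds new rays to make the
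crossings around that point compose to the identity. The velocity of a new ray is
a positive combination of the velocities of non-parallel rays arriving there.

\subsection{Theta functions}
\label{S:theta}

A \emph{broken line} comes down a strip from infinity with the monomial $y$. When
it crosses a ray, its monomial is replaced by one term of the image under the
crossing. A bend therefore adds to its velocity a positive multiple of the
velocity of the ray. For a general point $P$, the \emph{theta function}
$\vartheta_P$ is the sum of the final monomials of the broken lines ending at $P$.

These constructions are made order by order in a degeneration parameter, and to
each order there are finitely many rays. On $\sigma_k$ the order of
$z^\beta\xi_k^iy^j$ is $\beta\cdot E$. This equals $-j$ on rays, which have weight
zero, and $1-j$ on broken lines, which have weight one. So on a strip, working to
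finite order means discarding the sufficiently negative powers of $y$.

We quote two facts.
\begin{itemize}
\item[(T1)] To each order, if a general path leads from $P$ to $P'$, then
$\vartheta_{P'}$ is the image of $\vartheta_P$ under the successive crossings
along the path.
\item[(T2)] To each order, $\vartheta_P$ is independent of $P$ once $h(P)$ is
large. The limit has the form
\[ \theta(y):=\vartheta_1(y,z,q)_\infty=y+\sum_{k>0}\theta_ky^{-k},\qquad
\theta_k\in K_{k+1}. \]
\end{itemize}
The first is the wall-crossing lemma of \cite{CPS}, in the refined form of
\cite{Man}, Theorem 2.14. Its proof is local on $B$. At $s_k$ it requires the two
initial rays to have the same effect, and indeed by \eqref{eq:cross} both fix
$\xi_k$ and send $y$ to $v_{k-1}+v_k$. The second is \cite{GRZ}, Proposition 3.5
and Theorem 4.14.

\subsection{The central chamber}

\begin{lemma}
\label{lem:climb}
An initial ray follows an edge of $\Delta^\star$ up to a vertex and has positive
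speed from there on. Every other ray has positive speed from its start.
\end{lemma}

\begin{proof}
By convexity, speed never decreases along a straight line. This settles the
initial rays, which leave $\Delta^\star$ at a vertex. Let a new ray with velocity
$w$ start at $P$, and assume the claim for the rays arriving at $P$. If $h(P)>0$,
then $h$ decreases backwards along each of them, and so by convexity it decreases
in the direction $-w$. If $h(P)=0$, then $P$ is a vertex and the arriving rays run
along its two edges, so $-w$ points into the interior of $\Delta^\star$. In both
cases $h$ increases in the direction $w$.
\end{proof}

\begin{proposition}
\label{prop:central}
For general $P$ close to the origin, $\vartheta_P=f$.
\end{proposition}

\begin{proof}
The speed of a broken line is an integer and starts at $-1$. It never decreases
along a straight piece, and by Lemma~\ref{lem:climb} each bend at positive height
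raises it. So a broken line that has bent at positive height, or has left
$\Delta^\star$, can never descend again. Hence a broken line ending at $P$ comes
straight down and meets $\partial\Delta^\star$ once. It then runs straight to $P$,
because no ray meets the interior of $\Delta^\star$.

Suppose that it meets $\partial\Delta^\star$ between $s_k$ and $s_{k+1}$, on the
edge from $m_{k-\mu}$ to $m_{k+\nu}$ with primitive direction $e$. It arrives with
the monomial $v_k$ and crosses one initial ray from each singular point of that
edge. These rays carry $\EE(c_i^{-1}\hz^{-e})$ for $k-\mu<i\leq k$ and
$\EE(c_j\hz^e)$ for $k<j\leq k+\nu$. Since $\Delta^\star$ is reflexive,
\eqref{eq:cross} applies to every crossing, and the possible final monomials are
\[ c_{I,J}\,z^{\beta_k}\hz^{m_l},\qquad l=k+|J|-|I|, \]
with $I$ and $J$ as in Definition~\ref{def:f}. The last segment lies on
$P+\RR_{\geq0}m_l$, which meets $\partial\Delta^\star$ close to $m_l$. This forces
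$l=k$, that is, $|I|=|J|$. Conversely, each $k$ and each pair with $|I|=|J|$ give
one broken line, through the point where $P+\RR_{\geq0}m_k$ meets
$\partial\Delta^\star$. The sum of their monomials is $f$.
\end{proof}

\subsection{The period at infinity}

\begin{proposition}
\label{prop:trace}
For all $n>0$, we have $\const(f^n)=[y^0]\theta(y)^n$.
\end{proposition}

\begin{proof}
Work in the chart at a vertex $m_k$ of $\Delta^\star$, with $x=\xi_{k+1}$ and
$y=v_k$. The exponents of $x$ and $y$ form a basis of $\ZZ^2$, so the quantum
torus lies in the ring $\cR=K((x))((y^{-1}))$ with $yx=q^{\pm1}xy$. For
$F=\sum F_m\hz^m$ and $G=\sum G_m\hz^m$ in $\cR$, the constant term of $FG$ is the
finite sum $\sum_mF_mG_{-m}$. Thus $\const(FG)=\const(GF)$.

Take a general path that starts near the origin, crosses $\partial\Delta^\star$
between $m_k$ and $s_{k+1}$, and goes up the strip $\sigma_{k+1}$. As $m_k$ is a
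vertex, the rays met on $\partial\Delta^\star$ all head to $m_k$, so they carry
elements of $1+xK\llbracket x\rrbracket$. The later rays have positive speed, so
they carry elements of $1+y^{-1}K[x^{\pm1}]\llbracket y^{-1}\rrbracket$. Every
crossing is therefore conjugation by a unit of $\cR$.

By Proposition~\ref{prop:central}, (T1) and (T2), there is a unit $S\in\cR$ such
that $\theta-SfS^{-1}$ has $y$-degree at most $-n$. Both terms have $y$-degree
one, so their $n$-th powers differ only in negative powers of $y$. Hence
$[y^0]\theta^n=\const(Sf^nS^{-1})=\const(f^n)$.
\end{proof}

\begin{example}
For $\bP^2$, take the vertex $(1,0)$, so that $y=X$. The first crossing turns $f$
into $y+z\big(\hz^{(-1,-1)}+[2]\,y^{-2}+\hz^{(-3,1)}\big)$. The term $[2]zy^{-2}$
of $\theta$ is already visible.
\end{example}

\section{The open mirror map from a factorization}

In this section, we prove the theorem. All variables now commute.

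\begin{lemma}
\label{lem:jensen}
Let $A$ be a commutative $\QQ$-algebra and let
$\theta(y)=y+\sum_{k\geq0}\theta_ky^{-k}$ with $\theta_k\in A$. Then, in
$A\llbracket u^{-1}\rrbracket$,
\[ -\sum_{n>0}\frac1n\,\frac{[y^0]\theta(y)^n}{\theta(u)^n}=\log\frac{u}{\theta(u)}. \]
\end{lemma}

\begin{proof}
We have $u^{-k}-y^{-k}=-(u-y)\sum u^{-i}y^{-j}$, summed over $i,j\geq1$ with
$i+j=k+1$. Therefore
\[ 1-\frac{\theta(y)}{\theta(u)}
=\frac{u}{\theta(u)}\cdot\Big(1-\frac yu\Big)\cdot
\Big(1-\sum_{i,j\geq1}\theta_{i+j-1}u^{-i}y^{-j}\Big) \]
in $A((y^{-1}))\llbracket u^{-1}\rrbracket$. Each factor is $1$ modulo $u^{-1}$,
so we may take logarithms. The logarithm of the second factor contains only
positive powers of $y$, and that of the third only negative powers. Applying
$[y^0]$ gives the claim.
\end{proof}

\begin{theorem}
\label{thm:main}
If we set $Q^\beta=z^\beta(-1/y)^{\beta\cdot E}$, then
$\vartheta_1(y,z,q)_\infty=yM(Q,q)$.
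\end{theorem}

\begin{proof}
By \eqref{eq:as}, Proposition~\ref{prop:trace} and Lemma~\ref{lem:jensen},
\[ e^{-a(z/\theta(u))}=\frac{\theta(u)}{u}. \]
Now substitute $-z/\theta(u)$ for $z$ in the defining equation \eqref{eq:M}. The
right side becomes $\theta(u)/u$, and the argument of $M$ becomes
$\frac{\theta(u)}{u}\cdot\frac{-z}{\theta(u)}=-z/u$. So $M(-z/u)=\theta(u)/u$,
which is the assertion with $u$ in place of $y$.
\end{proof}

\begin{corollary}
\label{cor:main}
With $q=e^{i\hbar}$,
\[ M(Q,q)=1+\sum_{\beta\cdot E\geq2}\sum_{g\geq0}
\frac{(-1)^{\beta\cdot E}}{\beta\cdot E-1}
R_{g,(1,\beta\cdot E-1)}(\bP(\log E),\beta)\hbar^{2g}Q^\beta. \]
\end{corollary}

\begin{proof}
Let $\beta\cdot E=k+1$. By the tropical correspondence (\cite{GRZ}, Theorem 4.14,
and \cite{Gra2}, Theorem 6.2), the coefficient of $\hbar^{2g}z^\beta$ in
$\theta_k$ is $kR_{g,(k,1)}(\bP(\log E),\beta)$. By \cite{GRZ}, Theorem 5.4, this
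equals $\frac1kR_{g,(1,k)}(\bP(\log E),\beta)$. Theorem~\ref{thm:main} says that
the part of $M$ of degree $k+1$ is $(-1)^{k+1}\theta_k$, and that $M$ has no part
of degree one.
\end{proof}

\begin{thebibliography}{GRZZ}

\bibitem[BGL]{BGL} P.~Berglund, T.~Gr\"afnitz, M.~Lathwood,
\emph{Gromov-Witten invariants and mirror symmetry for non-Fano varieties via
tropical disks}, arXiv:2404.16782.

\bibitem[BGW]{BGW} D.~Birmajer, J.~Gil, M.~Weiner,
\emph{Some convolution identities and an inverse relation involving partial Bell
polynomials}, Electron. J. Combin. \textbf{19}(4) (2012), P34.

\bibitem[CPS]{CPS} M.~Carl, M.~Pumperla, B.~Siebert,
\emph{A tropical view on Landau-Ginzburg models}, arXiv:2205.07753.

\bibitem[Dur]{Dur} P.~Duren, \emph{Univalent Functions}, Grundlehren Math. Wiss.
259, Springer, 1983.

\bibitem[Ges]{Ges} I.~Gessel,
\emph{A factorization for formal Laurent series and lattice path enumeration},
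J. Combin. Theory Ser. A \textbf{28} (1980), 321--337.

\bibitem[Gra1]{Gra1} T.~Gr\"afnitz,
\emph{Tropical correspondence for smooth del Pezzo log Calabi-Yau pairs},
J. Algebraic Geom. \textbf{31} (2022).

\bibitem[Gra2]{Gra2} T.~Gr\"afnitz,
\emph{Theta functions, broken lines and $2$-marked log Gromov-Witten invariants},
arXiv:2204.12257.

\bibitem[GRZ]{GRZ} T.~Gr\"afnitz, H.~Ruddat, E.~Zaslow,
\emph{The proper Landau-Ginzburg potential is the open mirror map},
Adv. Math. \textbf{447} (2024), arXiv:2204.12249.

\bibitem[GRZZ]{GRZZ} T.~Gr\"afnitz, H.~Ruddat, E.~Zaslow, B.~Zhou,
\emph{Enumerative geometry of quantum periods}, arXiv:2502.19408.

\bibitem[Hua]{Hua} M.-x.~Huang,
\emph{Algebraic proofs of quantum period--TBA relations}, arXiv:2610.09922.

\bibitem[Man]{Man} T.~Mandel,
\emph{Scattering diagrams, theta functions, and refined tropical curve counts},
J. London Math. Soc. \textbf{104} (2021), arXiv:1503.06183.

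\bibitem[You]{You} F.~You,
\emph{Relative mirror symmetry for non-Fano varieties}, arXiv:2510.13027.

\end{thebibliography}

\end{document}
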